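\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\IM}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\title{Spectral stability implies straight Lax bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which bounded stationary solutions of the polynomial flows of the AKNS hierarchy are spectrally stable. The flow has real coefficients and any order $N\ge2$. The potentials need not be periodic or satisfy a reduction, and the spectral curve may be singular and of any genus. We prove that the squared-eigenfunction connection maps the Lax spectrum onto the whole stability spectrum, so that real Lax spectrum implies stability. Conversely, we show that the bands of a stable solution lie on the real axis and at most one vertical line, and that vertical bands require a flow of odd order. This gives a necessary and sufficient stability criterion in terms of the roots of one polynomial. The same results hold for the Kaup--Newell hierarchy.
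\end{abstract}

\section{Introduction}

For a stationary solution of an integrable equation, the time part of the Lax pair is solved by an exponential $e^{\Omega(\zeta)t}$, where $\zeta$ is the Lax parameter. Squares of Lax eigenfunctions then solve the linearized equation with growth rate $2\Omega(\zeta)$ \cite{AKNS,BD}. Upsal and Deconinck \cite{UD} proved, for periodic solutions of the AKNS hierarchy with $r=\pm\bar q$ and for other $2\times2$ Lax pairs, that a real $\zeta$ with imaginary $\Omega(\zeta)$ belongs to the Lax spectrum. This identifies a stable part of the stability spectrum. To decide whether a solution is stable, three questions from \cite{UD} have to be answered. Do squared eigenfunctions give the whole stability spectrum? Can the Lax spectrum contain a real $\zeta$ with $\Omega(\zeta)$ real and nonzero? What is the image of the non-real Lax spectrum?

These questions have been studied one equation at a time. There are results for the elliptic solutions of the defocusing and focusing nonlinear Schr\"odinger (NLS) equations \cite{BDN,DS,DU}, for traveling waves of genus at most two of the modified Korteweg--de Vries (mKdV) equation \cite{DN,LS1,LS2,CP}, and for waves of the Hirota equation \cite{IL,Hir}. Finite-genus solutions of the KdV equation, whose Lax operator is self adjoint, are treated in \cite{ND}. For the derivative NLS equation, a criterion in terms of branch points was found with numerical assistance in \cite{CPU}. Ling, Tang and Yu \cite{LTY} recently proved completeness and classified stability for its three nondegenerate types of elliptic solutions. In the non-self-adjoint cases these works locate the Lax bands through elliptic functions or numerically. We know of no earlier necessary and sufficient criterion for a whole non-self-adjoint hierarchy.

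We answer the three questions for every bounded stationary solution of every polynomial AKNS flow of order $N\ge2$ with real coefficients. Theorem~\ref{thm:onto} states that the stability spectrum is exactly the image of the Lax spectrum. Theorem~\ref{thm:main}, the main result, states that a solution is stable if and only if one of two things happens: all branch points of $\Omega$ are real, or the dispersion relation is odd about a point $c$ and the branch points lie symmetrically on the cross $\R\cup(c+i\R)$. No integral has to be evaluated. The main new step is Lemma~\ref{lem:straight}: Schwarz reflection in a stable band continues to a reflection of the whole plane, so the band is straight.

Section~2 defines stability and records two facts about differential operators. Section~3 contains the results for the AKNS hierarchy, and Section~4 applies them to examples. Section~5 extends them to the Kaup--Newell hierarchy.

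\section{Stability setup}

We consider evolution equations of order $N$ for a pair of complex functions $(q,r)$, written in a frame in which the solution of interest is stationary. Linearizing about it and separating variables gives
\[
\lambda v=\cL v,\qquad v=(v_1,v_2)^\intercal .
\]
For our equations, $\cL$ is a differential operator of order $N$ with bounded smooth coefficients and a constant invertible leading coefficient. It is closed on $L^2(\R;\C^2)$ with domain $H^N$. Under a reduction such as $r=\pm\bar q$, it is the complexification of the linearization of the reduced equation.

\begin{definition}
The \emph{stability spectrum} $\sigma_{\cL}$ is the spectrum of $\cL$ on $L^2(\R;\C^2)$. The solution is \emph{stable} if $\sigma_{\cL}\subset i\R$, and \emph{unstable} otherwise.
\end{definition}

If the coefficients are periodic, possibly after removal of a phase, then by Floquet theory $\sigma_{\cL}$ is the set of $\lambda$ with a bounded eigenfunction, which is the set used in \cite{UD}. Without periodicity we use the following standard facts. The first is Shnol's argument, and the second is the Green function of an exponential dichotomy.

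\begin{lemma}\label{lem:ode}
\begin{itemize}
\item[(i)] Let $\mathcal A$ be a differential operator of order $n$ with bounded coefficients. Suppose that $\mathcal Av=0$, $v\ne0$, and that $v$ and its first $n$ derivatives are $O(e^{\epsilon|x|})$ for every $\epsilon>0$. Then $\mathcal A:H^n\to L^2$ is not invertible.
\item[(ii)] Let $u_x=M(x)u$, with $M$ bounded, have a fundamental matrix with columns $J_j$ whose inverse has rows $\ell_j$. Suppose that the indices split into sets $I_-$ and $I_+$ such that $|J_j(x)||\ell_j(y)|\le Ce^{-a|x-y|}$, $a>0$, for $j\in I_-$, $x\ge y$ and for $j\in I_+$, $x\le y$. Then $\partial_x-M:H^1\to L^2$ is invertible, and its inverse has the kernel
\begin{equation}\label{eq:green}
\sum_{j\in I_-}J_j(x)\ell_j(y)\quad(x>y),\qquad -\sum_{j\in I_+}J_j(x)\ell_j(y)\quad(x<y).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F(k)=\|v\|^2_{H^n(-k,k)}$. Multiply $v$ by a cutoff that equals $1$ on $[-k,k]$, vanishes outside $[-k-1,k+1]$, and has derivatives bounded independently of $k$. An inverse would be bounded and would give $F(k)\le C(F(k+1)-F(k))$. Then $F$ would grow exponentially, which it does not.

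(ii) The kernel gives a bounded right inverse by variation of constants and Young's inequality. If $u\in H^1$ solves $u_x=Mu$, then $J_j(x)\ell_j(y)u(y)$ is independent of $y$ and tends to zero as $y$ tends to one of $\pm\infty$. Hence $u=0$.
\end{proof}

\section{The AKNS hierarchy}

\subsection{The Lax pair and the squared-eigenfunction connection}

The Lax pair is $\phi_x=X\phi$, $\phi_t=T\phi$, with
\[
X=-i\zeta\sigma_3+U,\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad U=\begin{pmatrix}0&q\\r&0\end{pmatrix}.
\]
We recall the construction of $T$ \cite{Dickey,GH}. There is a unique traceless formal series $G=-i\sigma_3+U\zeta^{-1}+G_2\zeta^{-2}+\cdots$ with $G_x=[X,G]$ and $G^2=-I$. Each $G_k$ is a polynomial in $q$, $r$ and their first $k-1$ derivatives. Fix a \emph{dispersion polynomial}
\[
\omega(\zeta)=c_N\zeta^N+\dots+c_0,\qquad c_k\in\R,\quad c_N\neq0,\quad N\ge2,
\]
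and let $T$ be the polynomial part of $\omega G$. The corresponding flow is
\begin{equation}\label{eq:flow}
X_t=T_x-[X,T].
\end{equation}
It has the form $q_t=-2i\omega(i\partial_x/2)q+\cdots$, $r_t=2i\omega(-i\partial_x/2)r+\cdots$, where the omitted terms are nonlinear and of lower order. The coefficients $c_1$ and $c_0$ account for a traveling and a rotating frame. Since $T=\omega G+O(\zeta^{-1})$ and $\det G=1$,
\begin{equation}\label{eq:R}
R(\zeta):=\det T=-\tfrac12\tr T^2=\omega(\zeta)^2+O(\zeta^{N-1}).
\end{equation}

\begin{assumption}\label{as}
The pair $(q,r)\not\equiv(0,0)$ is a $t$-independent solution of \eqref{eq:flow}, and it is bounded on $\R$ together with all its derivatives.
\end{assumption}

This assumption is in force from now on. It gives $T_x=[X,T]$, so the polynomial $R$, of degree $2N$, is independent of $x$. The eigenvalues $\pm\Omega$ of $T$ satisfy $\Omega^2=-R$.

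\begin{definition}
The \emph{Lax spectrum} $\sigma_L$ is the set of $\zeta$ for which $\partial_x-X(\zeta):H^1\to L^2$ is not invertible. The set $E$ of \emph{branch points} consists of the roots of $R$ of odd multiplicity. For $S\subset\C$ we write $2\Omega(S)=\{\lambda:\lambda^2=-4R(\zeta)\text{ for some }\zeta\in S\}$.
\end{definition}

Write $R=f^2R_0$, where $R_0=\prod_{e\in E}(\zeta-e)$ has degree $2m\ge0$ and $f$ has leading coefficient $c_N$. Let $\Gamma$ be the smooth affine curve $w^2=R_0(\zeta)$. If $m=0$, it consists of two planes. We write $P=(\zeta,w)$ and $P^*=(\zeta,-w)$, and we denote by $\infty_\pm$ the ends where $w\sim\pm\zeta^m$. The function $\Omega=-ifw$ is holomorphic on $\Gamma$. On $\Gamma^\circ=\{\Omega\ne0\}$, $\zeta$ is a local coordinate, and we put $\Omega'=d\Omega/d\zeta$.

The matrix $T$ acts on the solutions of $\phi_x=X\phi$. For $P\in\Gamma^\circ$ there are therefore solutions $\phi$, $\psi$, locally holomorphic in $P$, with
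\[
T\phi=\Omega\phi,\qquad T\psi=-\Omega\psi,\qquad \det(\phi,\psi)=1.
\]
The projection $(T+\Omega)/(2\Omega)=\phi\det(\cdot,\psi)$ is bounded in $x$. Hence
\begin{equation}\label{eq:angle}
1\le|\phi(x,P)|\,|\psi(x,P)|\le C,
\end{equation}
uniformly in $x$ and locally uniformly in $P$. Define the matrices
\[
W=\phi\det(\phi,\cdot)=\begin{pmatrix}-\phi_1\phi_2&\phi_1^2\\-\phi_2^2&\phi_1\phi_2\end{pmatrix},\qquad \widetilde W=\psi\det(\cdot,\psi).
\]
They satisfy $W\phi=0$, $W\psi=\phi$, $\widetilde W\phi=\psi$ and $\widetilde W\psi=0$. At the point $P$ we thus have
\begin{equation}\label{eq:W}
W_x=[X,W],\qquad [T,W]=2\Omega W,\qquad[\widetilde W,T]=2\Omega\widetilde W,\qquad[W,\widetilde W]=T/\Omega .
\end{equation}

Let $\delta X[v]$ and $\delta T[v]$ be the variations of $X$ and $T$ in the direction $(\delta q,\delta r)=v$. The operator $D=\partial_x-\ad X$ commutes with $\ad T$. Linearizing \eqref{eq:flow} and \eqref{eq:R} gives, for every smooth $v$,
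\begin{equation}\label{eq:lin}
\delta X[\cL v]=D\,\delta T[v]+[T,\delta X[v]],\qquad \tr(T\,\delta T[v])=O(\zeta^{N-1}).
\end{equation}
The matrix $\delta T[v]$ depends linearly on the vector $jv=(v,v_x,\dots,\partial_x^{N-1}v)\in\C^{2N}$. For $P\in\Gamma^\circ$ above $\zeta_0$, we define a row vector $\ell(x,P)$ by
\[
\ell(x,P)\,jv=\tr\big(\widetilde W(x,P)\,\delta T[v](x,\zeta_0)\big).
\]
The squared eigenfunction and its vector of derivatives are
\[
v_P=-2i(\phi_1^2,\phi_2^2)^\intercal,\qquad J(x,P)=jv_P .
\]
The product $J(x,P)\ell(y,P)$ does not depend on the scaling of $\phi$ and is holomorphic on $\Gamma^\circ$. Uniformly in $x$ and locally uniformly in $P$,
\begin{equation}\label{eq:size}
|J|+|\partial_xJ|\le C|\phi|^2,\qquad|\ell|\le C|\psi|^2 .
\end{equation}

The first statement of the next lemma is classical \cite{AKNS}, and its proof uses the usual infinitesimal dressing. The second is a pointwise form of the biorthogonality of squared eigenfunctions; compare \cite{Kaup,Kr}.

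\begin{lemma}\label{lem:sq}
Let $P\in\Gamma^\circ$ and $\lambda=2\Omega(P)$. Then $\cL v_P=\lambda v_P$. If $2\Omega(Q)=\lambda$, then
\begin{equation}\label{eq:bi}
\ell(x,Q)J(x,P)=\begin{cases}2\Omega'(P),&Q=P,\\0,&Q\ne P.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ lie above $\zeta_0$, and put
\[
K(\zeta)=\frac{W(x,P)}{\zeta-\zeta_0},\qquad \widehat T=[T,K]-\lambda K .
\]
By \eqref{eq:W}, $\widehat T$ is a polynomial in $\zeta$, and $-DK=-i[\sigma_3,W]=\delta X[v_P]$. Hence
\[
D\widehat T+[T,\delta X[v_P]]=\lambda\,\delta X[v_P],\qquad\tr(T\widehat T)=-\lambda\tr(TK)=O(\zeta^{N-1}).
\]
By \eqref{eq:lin}, the traceless polynomial $Y=\delta T[v_P]-\widehat T$ satisfies
\begin{equation}\label{eq:Y}
DY=\delta X[(\cL-\lambda)v_P],\qquad\tr(TY)=O(\zeta^{N-1}).
\end{equation}
Suppose that $Y$ has a highest nonzero term $Y_k\zeta^k$. The coefficient of $\zeta^{k+1}$ in the first identity gives $[\sigma_3,Y_k]=0$. The coefficient of $\zeta^{N+k}$ in the second gives $\tr(\sigma_3Y_k)=0$. Then $Y_k=0$, a contradiction. So $\delta T[v_P]=\widehat T$ and $\cL v_P=\lambda v_P$.

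By \eqref{eq:W}, the functional $\tr(\widetilde W(Q)\,\cdot\,)$ annihilates the range of $\ad T-\lambda$ at $Q$. If $Q\neq P$, then $Q$ does not lie above $\zeta_0$, because $\lambda\ne0$. So $K$ is finite there, and \eqref{eq:bi} follows. At $\zeta_0$, the matrix $\widehat T$ equals $[T_\zeta,W]$ modulo the range of $\ad T-\lambda$, and
\[
\tr(\widetilde W[T_\zeta,W])=\tr(T_\zeta[W,\widetilde W])=\tr(T_\zeta T)/\Omega=2\Omega'.\qedhere
\]
\end{proof}

\begin{example}[The NLS equation]
For $\omega=\zeta^2-\mu/2$ the flow is $iq_t+\frac12q_{xx}+\mu q-q^2r=0$, together with a similar equation for $r$. Here $T_{11}=-i(\zeta^2+(qr-\mu)/2)$, $T_{12}=\zeta q+iq_x/2$ and $T_{21}=\zeta r-ir_x/2$, so
\begin{equation}\label{eq:NLS}
R=\zeta^4-\mu\zeta^2-\tfrac i2(q_xr-qr_x)\zeta+\tfrac14\big((qr-\mu)^2-q_xr_x\big).
\end{equation}
If $\lambda\neq0$ and $4R+\lambda^2$ has simple roots, then by \eqref{eq:bi} the four squared eigenfunctions form a basis of solutions of $\cL v=\lambda v$.
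\end{example}

\subsection{Finding the Lax spectrum and the stability spectrum}

For periodic potentials, the Lax spectrum is found by averaging over a period \cite{UD}. It is known to be the zero set of a harmonic function for periodic AKNS potentials \cite{GW}, and likewise for quasi-periodic KdV potentials with a smooth spectral curve \cite{BG}. We show that boundedness is enough.

\begin{lemma}\label{lem:lyap}
There is a unique harmonic function $\gamma$ on $\Gamma$ such that
\begin{equation}\label{eq:gamma}
\gamma=\pm\IM\zeta+o(1)\quad\text{at }\infty_\pm .
\end{equation}
It satisfies $\gamma(P^*)=-\gamma(P)$, and
\begin{equation}\label{eq:limit}
\frac1{x-y}\log\frac{|\phi(x,P)|}{|\phi(y,P)|}\longrightarrow\gamma(P)\qquad\text{as }x-y\to\infty,
\end{equation}
uniformly in $y$ and locally uniformly in $P\in\Gamma^\circ$.
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. Take any sequences with $x_n-y_n\to\infty$, and put
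\[
u_n(P)=\frac{\log\big(|\phi(x_n,P)|\,|\psi(y_n,P)|\big)}{x_n-y_n}.
\]
This function is continuous and subharmonic on $\Gamma^\circ$, because the matrix $\phi(x_n)\psi(y_n)^\intercal$ is holomorphic and nonzero. By \eqref{eq:angle}, $u_n$ differs by $o(1)$ from the quotient in \eqref{eq:limit}. Consequently, locally uniformly on $\Gamma^\circ$,
\[
|u_n|\le\sup_x\|X(x,\zeta)\|+o(1),\qquad u_n(P)+u_n(P^*)=o(1).
\]
On a closed disc in $\Gamma^\circ$, let $H_n$ be the harmonic function with the boundary values of $u_n$. Then $u_n\le H_n$. The subharmonic function $u_n(P^*)+H_n(P)$ is $o(1)$ on the boundary, so also $u_n\ge H_n-o(1)$. The $H_n$ are uniformly bounded. A subsequence of $u_n$ therefore converges locally uniformly on $\Gamma^\circ$ to a harmonic function $u$ with $u(P^*)=-u(P)$. Since $u$ is bounded near the zeros of $\Omega$, it extends harmonically to $\Gamma$.

Near $\infty_+$ we have, uniformly in $x$,
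\begin{equation}\label{eq:asym}
\frac{\phi_2}{\phi_1}=\frac{T_{21}}{T_{11}+\Omega}=\frac{ir}{2\zeta}+O(\zeta^{-2}),\qquad \partial_x\log\phi_1=-i\zeta+\frac{iqr}{2\zeta}+O(\zeta^{-2}).
\end{equation}
So $u$ satisfies \eqref{eq:gamma}. This proves existence. It also shows that all subsequential limits are equal, which gives \eqref{eq:limit}.
\end{proof}

We define the union of the \emph{bands} as
\[
\Sigma=\{\zeta\in\C:\gamma=0\text{ at the points of }\Gamma\text{ above }\zeta\}.
\]
The set $\Sigma$ is closed. It has no isolated points, since $\gamma$ is harmonic and nowhere locally constant. It contains $E$, since $P=P^*$ at a branch point.

\begin{theorem}\label{thm:onto}
Under Assumption~\ref{as}, $\Sigma\subset\sigma_L\subset\Sigma\cup\{R=0\}$, and
\[
\sigma_{\cL}=2\Omega(\sigma_L)=2\Omega(\Sigma)\cup\{0\}.
\]
In particular, the solution is stable if and only if $R$ is real and nonnegative on $\Sigma$.
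\end{theorem}

\begin{proof}
\emph{Step 1: the Lax spectrum.} Let $P\in\Gamma^\circ$ lie above $\zeta$. If $\gamma(P)=0$, then $\zeta\in\sigma_L$ by \eqref{eq:limit} and Lemma~\ref{lem:ode}(i). If $\gamma(P)\ne0$, then by \eqref{eq:angle} and \eqref{eq:limit}, Lemma~\ref{lem:ode}(ii) applies to the fundamental matrix $(\phi,\psi)$, and $\zeta\notin\sigma_L$. Since $\sigma_L$ is closed and $\Sigma$ has no isolated points, the two inclusions follow.

\emph{Step 2: $\sigma_L$ contains a root of $R$.} For fixed $\zeta$, $T$ solves a linear equation in $x$, so it vanishes either identically or nowhere. Dividing $T$ by a scalar polynomial, we obtain a nowhere vanishing polynomial solution $\widetilde T$ of $\widetilde T_x=[X,\widetilde T]$ with the same leading coefficient. If $\widetilde T$ had degree zero, then $[U,\sigma_3]=0$, which is excluded. So $\det\widetilde T$ has a root $\zeta_0$, which is a root of $R$. The matrix $\widetilde T(0,\zeta_0)$ is nonzero and nilpotent, so it equals $\chi(0)\det(\chi(0),\cdot)$ for a nonzero solution of $\chi_x=X(\zeta_0)\chi$. This identity persists for all $x$, since both sides solve the same linear equation. Thus $\chi$ is bounded and $\zeta_0\in\sigma_L$. Together with Step 1 this gives $2\Omega(\sigma_L)=2\Omega(\Sigma)\cup\{0\}$.

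\emph{Step 3: $2\Omega(\Sigma)\cup\{0\}\subset\sigma_{\cL}$.} Let $\gamma(P)=0$, with $\Omega(P)\ne0$ and $\Omega'(P)\ne0$. Then $v_P\ne0$ by \eqref{eq:bi}. By \eqref{eq:size} and \eqref{eq:limit}, Lemma~\ref{lem:ode}(i) gives $2\Omega(P)\in\sigma_{\cL}$. Such points are dense in the zero set of $\gamma$, and $\sigma_{\cL}$ is closed. The flow is invariant under $(q,r)\mapsto(e^{i\theta}q,e^{-i\theta}r)$, so $\cL(q,-r)^\intercal=0$. Hence $0\in\sigma_{\cL}$, again by Lemma~\ref{lem:ode}(i).

\emph{Step 4: there is no other spectrum.} Let $\lambda_0\notin2\Omega(\Sigma)\cup\{0\}$. Surround the solutions of $2\Omega(P)=\lambda_0$ by small disjoint closed discs in $\Gamma^\circ$, centered at these points, on which $\gamma\ne0$. Let $\Delta_\pm$ be the union of the discs on which $\pm\gamma>0$.

For $\lambda$ in a small punctured neighborhood of $\lambda_0$, the polynomial $4R+\lambda^2$ has $2N$ simple roots. So $2\Omega=\lambda$ has $2N$ solutions $P_j$, with $\Omega'(P_j)\neq0$. They lie in the discs, and $|2\Omega-\lambda|$ is bounded below on the boundary circles, uniformly in $\lambda$.

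Write $(\cL-\lambda)v=g$ as a first-order system for $jv$, whose forcing is a constant matrix times $g$. By Lemma~\ref{lem:sq}, the $J(x,P_j)$ are the columns of a fundamental matrix, and its inverse has rows $\ell(x,P_j)/(2\Omega'(P_j))$. By \eqref{eq:angle}, \eqref{eq:size} and \eqref{eq:limit}, there is $a>0$ such that
\[
|J(x,P)||\ell(y,P)|\le C\frac{|\phi(x,P)|^2}{|\phi(y,P)|^2}\le C'e^{-a|x-y|}
\]
for $P\in\Delta_-$, $x\ge y$ and for $P\in\Delta_+$, $x\le y$. Lemma~\ref{lem:ode}(ii) shows that $\lambda\notin\sigma_{\cL}$. By the residue theorem, the kernel \eqref{eq:green} equals
\[
\pm\frac1{2\pi i}\oint_{\partial\Delta_\mp}\frac{J(x,P)\ell(y,P)}{2\Omega(P)-\lambda}\,d\zeta\qquad\text{for }\pm(x-y)>0 .
\]
It is therefore $O(e^{-a|x-y|})$ uniformly in $\lambda$, and $\|(\cL-\lambda)^{-1}\|$ stays bounded as $\lambda\to\lambda_0$. This norm is at least $1/\operatorname{dist}(\lambda,\sigma_{\cL})$, so $\lambda_0\notin\sigma_{\cL}$.
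\end{proof}

\subsection{The stability criterion}\label{sec:crit}

It remains to decide when $R\ge0$ on $\Sigma$. The three lemmas below use only the following two facts.
\begin{itemize}
\item $R$ has degree $2N\ge4$, its leading coefficient is positive, and its next two coefficients are real. This follows from \eqref{eq:R}.
\item $\Gamma$ carries a harmonic function $\gamma$ with \eqref{eq:gamma}. By uniqueness, $\gamma(P^*)=-\gamma(P)$.
\end{itemize}
Let $c\in\R$ be the mean of the roots of $R$, counted with multiplicity. A real shift of $\zeta$ preserves both facts, so in the proofs of the lemmas we take $c=0$. For a holomorphic function $h$ we write $h^\sharp(s)=\overline{h(\bar s)}$. The first lemma uses the Schwarz function of an arc \cite{Davis}.

\begin{lemma}\label{lem:straight}
Let $O\subset\C$ be open. If $R$ is real on $\Sigma\cap O$, then $\Sigma\cap O\subset\R\cup(c+i\R)$.
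\end{lemma}

\begin{proof}
Locally on $\Gamma$ we have $\gamma=\IM p$ with $p$ holomorphic. The function $\Lambda=(dp/d\zeta)^2$ is single valued and meromorphic on $\Gamma$, and it is invariant under $P\mapsto P^*$. By \eqref{eq:gamma}, $\gamma\mp\IM\zeta$ extends harmonically to $\infty_\pm$, so $\Lambda\to1$ there. Hence $\Lambda$ is a rational function of $\zeta$ with $\Lambda(\infty)=1$.

The points of $\Sigma\setminus E$ where $\Lambda\ne0$ are dense in $\Sigma$, so it suffices to consider such a point in $O$. Near it, $\Sigma$ is the analytic arc $\IM p=0$, and the holomorphic function $s=(p^\sharp)^{-1}\circ p$ equals $\bar\zeta$ on the arc. We have
\begin{equation}\label{eq:schwarz}
R^\sharp(s(\zeta))=R(\zeta),\qquad\Lambda^\sharp(s(\zeta))\,s'(\zeta)^2=\Lambda(\zeta).
\end{equation}
The first identity holds on the arc because $R$ is real there, and hence it holds nearby. The second follows by differentiating $p^\sharp\circ s=p$. The first identity shows that $s$ is an algebraic function with no poles over finite $\zeta$. Both identities hold for every branch of $s$, by analytic continuation.

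Since $c=0$, a constant multiple of $R^{1/(2N)}$ has the expansion
\[
\rho(\zeta)=\zeta+b\zeta^{-1}+O(\zeta^{-2}),\qquad b\in\R,
\]
at infinity, and $\rho^\sharp$ has the same first two terms. Every branch of $s$ near infinity satisfies $\rho^\sharp(s)=\epsilon\rho(\zeta)$ with $\epsilon^{2N}=1$. So it is meromorphic at infinity, and $s'\to\epsilon$. The second identity in \eqref{eq:schwarz} forces $\epsilon^2=1$. Then $\rho^\sharp(s)=\rho^\sharp(\epsilon\zeta)+O(\zeta^{-2})$, so
\[
s=\pm\zeta+O(\zeta^{-2}).
\]
Thus $s^2-\zeta^2$ is holomorphic on the compact Riemann surface of $s$, and it vanishes at the points over infinity. It is therefore identically zero. On the arc this reads $\bar\zeta^2=\zeta^2$.
\end{proof}

\begin{lemma}\label{lem:bands}
Let $S_0=\{\zeta\in\R:R_0(\zeta)\ge0\}$ and $S_1=\{\zeta\in c+i\R:(-1)^{m+1}R_0(\zeta)\ge0\}$.
\begin{itemize}
\item[(i)] If $E\subset\R$, then $\Sigma=S_0$.
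\item[(ii)] If $R_0(c+\zeta)$ is real and even and $E\subset\R\cup(c+i\R)$, then $\Sigma=S_0\cup S_1$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\tau_0(\zeta,w)=(\bar\zeta,\bar w)$ is an antiholomorphic involution of $\Gamma$, and it fixes $\infty_\pm$. In case (ii) there is a second one, $\tau_1(\zeta,w)=(-\bar\zeta,(-1)^{m+1}\bar w)$, and it exchanges $\infty_\pm$. The functions $-\gamma\circ\tau_k$ satisfy \eqref{eq:gamma}, so $\gamma\circ\tau_k=-\gamma$.

The involution $\tau_k$ fixes the points above $S_k$, so $\gamma$ vanishes there. Above any other point of the corresponding axis, $\tau_k$ exchanges the two sheets. Near such a point, each branch of $\gamma$ is therefore even under reflection in that axis.

In case (i), let $S=S_0$ and let $Q$ be the closed upper half-plane. In case (ii), let $S=S_0\cup S_1$ and let $Q$ be the closed first quadrant. There are no branch points in the interior of $Q$, so we may regard $\gamma$ as a continuous function on $Q$, using the branch $w\sim\zeta^m$. Its lower limit at infinity is nonnegative.

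Suppose that $\gamma\le0$ somewhere in $Q\setminus S$. Then $\gamma$ attains its minimum over $Q$ at a point outside $S$. That point is interior to $Q$, or else $\gamma$ is even across each axis bounding $Q$ that passes through it. In either case the harmonic function $\gamma$ has a local minimum, which is impossible. Hence $\Sigma\cap Q=S\cap Q$, and $\Sigma=S$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:alg}
We have $R\ge0$ on $\Sigma$ if and only if $R$ has real coefficients and one of the following holds:
\begin{itemize}
\item[(A)] $E\subset\R$;
\item[(B)] $N$ is odd, $R(c+\zeta)$ is even, and $E\subset\R\cup(c+i\R)$.
\end{itemize}
If $R$ is real and both (A) and (B) fail, then the points of $\Sigma$ where $R\notin[0,\infty)$ accumulate at a branch point.
\end{lemma}

\begin{proof}
If $R$ is real, then so are $R_0$ and $f$. Hence $R\ge0$ on $S_0$, and (A) is sufficient by Lemma~\ref{lem:bands}(i).

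Suppose that $R$ is real and even and that $E\subset\R\cup i\R$. Then $R_0$ is even, and $f$ has the parity of its degree $N-m$. On $i\R$ we have $f^2=(-1)^{N-m}|f|^2$, and therefore
\begin{equation}\label{eq:sign}
R=(-1)^{N+1}|R|\quad\text{on }S_1 .
\end{equation}
So (B) is sufficient by Lemma~\ref{lem:bands}(ii).

Next let $R$ be real, and suppose that $R\ge0$ on $\Sigma$ near every branch point. We claim that (A) or (B) holds. Lemma~\ref{lem:straight} gives $E\subset\R\cup i\R$. If (A) fails, there is a branch point in $i\R\setminus\{0\}$. Near it, $\Sigma$ is an infinite subset of $i\R$ on which $R$ is real. Hence $R$ is real on $i\R$, and so $R$ is even. Lemma~\ref{lem:bands}(ii) and \eqref{eq:sign} now show that $N$ is odd. This proves the claim, and with it the last statement of the lemma.

Finally, let $R\ge0$ on all of $\Sigma$. By \eqref{eq:gamma}, $\Sigma$ has points of arbitrarily large modulus in the strip $|\IM\zeta|\le1$. By Lemma~\ref{lem:straight}, these points are real. So $R$ is real at infinitely many real points, its coefficients are real, and the claim applies.
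\end{proof}

We can now state the criterion in terms of the flow and the branch points.

\begin{theorem}\label{thm:main}
Consider a solution of the AKNS flow with dispersion polynomial $\omega$ that satisfies Assumption~\ref{as}, and let $c=-c_{N-1}/(Nc_N)$. The solution is stable if and only if one of the following holds:
\begin{itemize}
\item[(a)] every branch point is real;
\item[(b)] $\omega(c+\zeta)$ is an odd function of $\zeta$, and $E-c$ is a subset of $\R\cup i\R$ that is symmetric about $0$.
\end{itemize}
If the solution is unstable and $R$ is real, then $\sigma_{\cL}\setminus i\R$ accumulates at $\lambda=0$.
\end{theorem}

\begin{proof}
By \eqref{eq:R}, $c$ is the mean of the roots of $R$, and $fw=\omega+O(\zeta^{-1})$ at $\infty_+$. Hence $\omega$ is the polynomial part of $fw$, and $f$ is the polynomial part of $\omega/w$.

If (a) or (b) holds, then $R_0$ is real. So $f$ is real, and $R$ is real. In case (b), $N$ is odd and $R_0(c+\zeta)$ is even. Then $f(c+\zeta)$ is even or odd, and $R(c+\zeta)$ is even. Thus (a) implies (A), and (b) implies (B).

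Conversely, (A) is (a). If (B) holds, then $E-c$ is symmetric, and the expansion of $fw$ in powers of $\zeta-c$ contains only odd powers. This gives (b).

The theorem now follows from Theorem~\ref{thm:onto} and Lemma~\ref{lem:alg}. For the last statement we use that $\Omega$ vanishes at the branch points.
\end{proof}

\begin{corollary}\label{cor}
Under Assumption~\ref{as} the following hold.
\begin{itemize}
\item[(i)] If $\sigma_L\subset\R$, the solution is stable. In particular, it is stable whenever $r=\bar q$.
\item[(ii)] If $\omega(c+\zeta)$ is not odd, and in particular if $N$ is even, the solution is stable if and only if $\sigma_L\setminus\R$ is finite.
\item[(iii)] Let $r=-\bar q$, and suppose that $\limsup_{L\to\infty}\frac1{2L}\int_{-L}^L|q|^2dx>0$. The solution is stable if and only if $\omega(c+\zeta)$ is odd and $E\subset c+i\R$. Otherwise unstable spectrum accumulates at $\lambda=0$.
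\end{itemize}
\end{corollary}

\begin{proof}
(i) We have $E\subset\sigma_L$. When $r=\bar q$, the set $\sigma_L$ is the spectrum of the self-adjoint operator $i\sigma_3(\partial_x-U)$.

(ii) If $E\subset\R$, then $\Sigma\subset\R$ by Lemma~\ref{lem:bands}, and $\sigma_L\setminus\Sigma$ is finite. If $E\not\subset\R$, then $\Sigma\setminus\R$ is infinite, because $\Sigma$ has no isolated points.

(iii) For real $\zeta$ the matrix $X$ is skew-Hermitian, and by the uniqueness of $G$ so is $T$. Hence $R\ge0$ on $\R$. So $R$ is real, and $E$ is invariant under conjugation and has no real points. It remains to show that $E\neq\emptyset$. Otherwise $\gamma=\IM\zeta$ on the plane containing $\infty_+$, by uniqueness. Averaging \eqref{eq:asym} at $\zeta=i\eta$ then shows that the upper mean of $|q|^2$ is $O(1/\eta)$ for all large $\eta$, contrary to the hypothesis.
\end{proof}

\begin{remark}
Part (i) settles the condition left open in \cite{UD} for self-adjoint problems: $\sigma_L$ contains no $\zeta$ with $\Omega(\zeta)\in\R\setminus\{0\}$. Part (iii) applies whenever $|q|$ is periodic or almost periodic and not identically zero. All such stationary solutions of all focusing flows of even order are unstable.
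\end{remark}

\begin{example}[The NLS equation, continued]
Here $N=2$, so a solution is stable exactly when \eqref{eq:NLS} has no non-real root of odd multiplicity. This recovers the stability of the defocusing elliptic solutions \cite{BDN} and the instability of the focusing ones \cite{DS}. The bright soliton $q=-r=\operatorname{sech}x$ has $\mu=-1/2$ and $R=(\zeta^2+1/4)^2$. It is stable although $\pm i/2\in\sigma_L$. So the finite exceptional set in Corollary~\ref{cor}(ii) is needed.
\end{example}

\section{AKNS examples}

\subsection{The modified Korteweg--de Vries hierarchy}

Let $\omega$ be odd, and let $r=\kappa q=\kappa u$ with $u$ real and $\kappa=\pm1$. The operator $\cL$ allows complex perturbations, so we first check that real perturbations give the same criterion.

The involution $\mathcal Sv=\kappa(v_2,v_1)^\intercal$ commutes with $\cL$, and the linearized real equation is the restriction of $\cL$ to the fixed space of $\mathcal S$. Its spectrum is therefore contained in $\sigma_{\cL}$. If $\phi$ is a Lax eigenfunction for $(\zeta,\Omega)$, then $(\phi_2,\kappa\phi_1)^\intercal$ is one for $(-\zeta,\Omega)$. By \eqref{eq:bi}, $v_P+\mathcal Sv_P\ne0$ for all but finitely many $P$. Step 3 of the proof of Theorem~\ref{thm:onto}, applied to these functions, shows that the spectrum of the real problem contains $2\Omega(\Sigma)$.

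Consequently, in every genus, a defocusing solution is stable, and a focusing solution is stable if and only if all its branch points are imaginary.

For traveling waves of $u_t-6\kappa u^2u_x+u_{xxx}=0$ we have $\omega=4\zeta^3+c_1\zeta$ and $u_x^2=\kappa u^4+c_1u^2+2bu+d$, with real constants $b$ and $d$. Then
\[
R=16\zeta^6+8c_1\zeta^4+(c_1^2-4\kappa d)\zeta^2-\kappa b^2 .
\]
The wave is stable if and only if this cubic in $\zeta^2$ has only real roots. This agrees with \cite{CP}. For the stable waves, Lemma~\ref{lem:bands} gives the location of the bands that is assumed there and checked numerically.

\subsection{The Hirota equation and higher-order NLS equations}

For $\omega=4\beta\zeta^3+2\alpha\zeta^2+c_1\zeta+c_0$ with $\beta\ne0$, and $r=-\bar q$, the flow is
\[
q_t=i\alpha(q_{xx}+2|q|^2q)-\beta(q_{xxx}+6|q|^2q_x)+c_1q_x-2ic_0q .
\]
Here $c=-\alpha/(6\beta)$, and $\omega(c+\zeta)$ is odd exactly when $\omega(c)=0$. By Corollary~\ref{cor}(iii), a nonzero stationary solution with periodic modulus is stable if and only if
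\[
c_0=\frac{\alpha c_1}{6\beta}-\frac{\alpha^3}{27\beta^2}\qquad\text{and}\qquad E\subset-\frac{\alpha}{6\beta}+i\R .
\]
If a quartic term is added to $\omega$, as in the Lakshmanan--Porsezian--Daniel equation, then every such solution of the new equation is unstable, whatever the coefficients.

\subsection{The PT-symmetric nonlocal NLS equation}

The NLS system with $r(x)=\kappa\overline{q(-x)}$ is the equation of Ablowitz and Musslimani \cite{AM}. Evaluating \eqref{eq:NLS} at $x=0$ gives $R=\zeta^4-\mu\zeta^2+i\nu\zeta+h$, with the real constants
\[
\nu=-\tfrac\kappa2\,(|q|^2)_x(0),\qquad h=\tfrac14\big((\kappa|q(0)|^2-\mu)^2+\kappa|q_x(0)|^2\big).
\]
Stability requires $R$ to be real, so $\nu=0$. By Theorem~\ref{thm:main}, a bounded stationary solution is stable if and only if $\nu=0$ and either $h=\mu^2/4$, or $\mu>0$ and $0\le h<\mu^2/4$. For example, $q=k\operatorname{sn}(x,k)$ solves the equation with $\kappa=-1$, $\mu=(1+k^2)/2$ and $h=(1-k^2)^2/16$. It is stable.

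\section{Generalization to the Kaup--Newell hierarchy}

\subsection{Setup}

The Kaup--Newell problem \cite{KN} has $X=-i\zeta^2\sigma_3+\zeta U$. We take $r=\kappa\bar q$ with $\kappa=\pm1$, and we put $z=\zeta^2$. The series $G=-i\sigma_3+U\zeta^{-1}+\cdots$ is again determined by $G_x=[X,G]$ and $G^2=-I$. Its even coefficients are diagonal and its odd coefficients are off-diagonal. For a real polynomial $\omega(z)=\sum c_kz^k$ of degree $N\ge2$, let
\[
T=\big(\omega(\zeta^2)G\big)_{>0}-ic_0\sigma_3,
\]
where the subscript selects the positive powers of $\zeta$. The flow \eqref{eq:flow} has order $N$ with a constant invertible leading coefficient, and $T$ involves at most $N-1$ derivatives. Now $R=\det T=\omega(z)^2+O(z^N)$ is a polynomial in $z$ of degree $2N$. Its coefficients are real, because for real $\zeta$ the matrices $X$ and $T$ lie in $\mathfrak{su}(2)$ if $\kappa=-1$, and in $\mathfrak{su}(1,1)$ if $\kappa=1$.

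After conjugation by $\operatorname{diag}(1,\zeta)$, both matrices are polynomials in $z$:
\begin{equation}\label{eq:KN}
X=zX_1+\begin{pmatrix}0&q\\0&0\end{pmatrix},\qquad X_1=\begin{pmatrix}-i&0\\r&i\end{pmatrix},\qquad T=c_Nz^NX_1+\cdots .
\end{equation}
At $z=0$, $T$ is upper triangular with diagonal $-ic_0\sigma_3$. We define $\sigma_L$, $E$, $\Gamma$ and $c$ as in Section~3, using \eqref{eq:KN} and the variable $z$, with $c$ the mean of the roots of $R$.

\subsection{Computing the spectra}

\begin{theorem}\label{thm:KN}
For a solution of a Kaup--Newell flow that satisfies Assumption~\ref{as}, the conclusions of Theorem~\ref{thm:onto} hold. The solution is stable if and only if either $E\subset\R$, or $N$ is odd, $R(c+z)$ is even and $E\subset\R\cup(c+i\R)$. If it is unstable, then $\sigma_{\cL}\setminus i\R$ accumulates at $\lambda=0$.
\end{theorem}

\begin{proof}
The proofs of Lemmas~\ref{lem:sq} and \ref{lem:lyap} and of Theorem~\ref{thm:onto} use the particular form of $X$ in three places. We supply a replacement for each.

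\emph{The asymptotics \eqref{eq:asym}.} Near $\infty_+$ we have $\phi_2/\phi_1=ir/2+O(z^{-1})$, and so $\partial_x\log\phi_1=-iz+iqr/2+O(z^{-1})$. Since $qr$ is real, this gives \eqref{eq:gamma}, and Lemma~\ref{lem:lyap} holds. At $z=0$ the solutions of $\phi_x=X\phi$ grow at most linearly. Hence $\gamma=0$ at any point of $\Gamma^\circ$ above $z=0$.

\emph{The squared eigenfunctions.} Let $P\in\Gamma^\circ$ lie above $z_0\ne0$, and let $\lambda=2\Omega(P)$. Denote the entries of $W$ by $W_{ij}$, and put
\[
K=\frac W{z-z_0}+\frac1{z_0}\begin{pmatrix}W_{11}&0\\W_{21}&-W_{11}\end{pmatrix},\qquad v_P=\frac1{z_0}\begin{pmatrix}\partial_xW_{12}\\2(iW_{21}+rW_{11})\end{pmatrix}.
\]
The estimates \eqref{eq:size} hold away from $z_0=0$. By \eqref{eq:W}, $-DK$ is a polynomial in $z$ of degree at most one. Its coefficient of $z$ is the commutator of $X_1$ with the second term of $K$. This commutator is strictly lower triangular, and its entry is the second component of $v_P$. The matrix $K(0)$ is strictly upper triangular with entry $-W_{12}/z_0$. So $-DK$ is strictly upper triangular at $z=0$, and its entry is the first component of $v_P$. Therefore $-DK=\delta X[v_P]$.

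As before, $\widehat T=[T,K]-\lambda K$ is a polynomial. The difference $Y=\delta T[v_P]-\widehat T$ satisfies
\[
DY=\delta X[(\cL-\lambda)v_P],\qquad\tr(TY)=O(z^N),
\]
and $Y(0)$ is strictly upper triangular. Undo the conjugation. Then $Y$ becomes a polynomial in $\zeta$ without a constant term, with $DY=O(\zeta)$ and $\tr(TY)=O(\zeta^{2N})$. Suppose that it has a highest nonzero term $Y_k\zeta^k$, so that $k\ge1$. The coefficients of $\zeta^{k+2}$ and $\zeta^{2N+k}$ in these two relations give $[\sigma_3,Y_k]=0$ and $\tr(\sigma_3Y_k)=0$. Hence $Y=0$.

The second term of $K$ is independent of $z$. It contributes to $\widehat T$ an element of the range of $\ad T-\lambda$, so the proof of \eqref{eq:bi} is unchanged. Thus Lemma~\ref{lem:sq} holds for $z_0\ne0$. This is enough: Step 3 of the proof of Theorem~\ref{thm:onto} needs only a dense set of points, and the discs in Step 4 avoid $z=0$ because $\gamma\ne0$ on them.

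\emph{Step 2 of the proof of Theorem~\ref{thm:onto}.} If $\widetilde T$ had degree zero, then $\partial_xX_1=[X,X_1]$. The upper right entry of this equation gives $q=0$, which is excluded.

This proves the conclusions of Theorem~\ref{thm:onto}. Both facts listed at the start of Section~\ref{sec:crit} hold, and $R$ is real. Lemma~\ref{lem:alg} gives the remaining statements.
\end{proof}

\begin{example}[The derivative NLS equation]
For $\omega=2z^2+c_1z+c_0$ the flow is $q_t=iq_{xx}+\kappa(|q|^2q)_x+c_1q_x-2ic_0q$. Let $\kappa=-1$. Then $R\ge0$ for $z>0$, so there are no positive branch points. A bounded stationary solution is therefore stable if and only if all its branch points have imaginary $\zeta$. This is the criterion of \cite{CPU}, proved for nondegenerate elliptic solutions in \cite{LTY}. By Theorem~\ref{thm:KN}, the same criterion holds for degenerate solutions and for every flow of even order in the hierarchy.
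\end{example}

\section{Conclusion}

For bounded stationary solutions of the polynomial AKNS and Kaup--Newell flows, the squared-eigenfunction connection gives the entire stability spectrum (Theorems~\ref{thm:onto} and \ref{thm:KN}). Stability is decided by the polynomial $\Omega^2$ alone (Theorems~\ref{thm:main} and \ref{thm:KN}). Real bands imply stability, and the only other stable solutions have the symmetry of the mKdV hierarchy about a vertical line.

These results concern spectral stability on the whole line. They do not address nonlinear stability, or perturbations of a prescribed period, under which a solution with curved bands can still be stable \cite{DU}. Lax pairs with finite poles in $\zeta$, such as that of the sine-Gordon equation, and Lax pairs of larger size are not covered.

\end{document}
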